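# Tropical moments: higher moments, zonotopal lattices, hardness, and the tau constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong and Shokrieh gave an efficient formula for the second moment of the Voronoi cell of a tropical Jacobian, and related it to the tau invariant. We show that the whole Laplace transform of the cell is given by one determinant, which yields all higher moments. We extend the second-moment formula to all zonotopal lattices, and prove that evaluating it is #P-hard. Finally, we prove a sharp lower bound for the second moment of any lattice. With a new family of graphs, this places the optimal Baker–Rumely constant between 1/235 and 1/198. The previous bounds were about 1/484 and 1/123.

## 1. Known and new results

Let $(\Lambda,[\cdot,\cdot])$ be a Euclidean lattice of rank $g\ge1$, and let $X$ be a uniform random point of its Voronoi cell $\mathcal V$. The *tropical moment* is $I(\Lambda)=\mathbb E|X|^2$. For $\mathbb Z^g$ with Gram matrix $Q$, and any fundamental domain $D$, it equals

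$$I(Q)=\int_D\min_{\lambda\in\mathbb Z^g}(z-\lambda)^TQ(z-\lambda)\,dz. \tag{1}$$

Let $\Gamma$ be a metric graph with model $G=(V,E)$, edge lengths $\ell_e$, total length $\ell(\Gamma)$ and base vertex $q$. Its Jacobian has lattice $H_1(\Gamma,\mathbb Z)$, with $[\xi,\eta]=\sum_e\ell_e\xi_e\eta_e$. An oriented edge runs from $e^-$ to $e^+$, and $\xi_{\bar e}=-\xi_e$. Sums over $E$ use one fixed orientation of each edge.

Write $r$ for effective resistance, $r_e=r(e^-,e^+)$ and $F_e=1-r_e/\ell_e$. Let $J=(j_q(u,v))$ be the inverse of the Laplacian reduced at $q$, extended by zero at $q$.

### Known results

De Jong and Shokrieh [dJS] proved

$$I(\operatorname{Jac}\Gamma)=\frac{\ell(\Gamma)}8-\frac{\tau(\Gamma)}2, \tag{2}$$

where the tau invariant satisfies

$$12\,\tau(\Gamma)=\sum_{e\in E}\Big(F_e^2\ell_e+\frac{3\,(r(e^+,q)-r(e^-,q))^2}{\ell_e}\Big). \tag{3}$$

Substituting (3) into (2) gives an equivalent form of their main formula. The best related results I know are the following.

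- **Formulas.** Using work of Richman, Shokrieh and Wu [RSW], Zakharov [Z] rewrote the formula as a sum over two-forests. He also treated Prym varieties of dimension at most three, all of which are Jacobians. For general lattices, $\det Q\cdot I(Q)$ has been computed and found to be piecewise polynomial in dimension three [BS] and dimension four (Liu [L], who credits Zimmermann for the principal cone).
- **Complexity.** Counting the vertices of $\mathcal V$ is #P-hard [DSV]. Hardness of computing $I$ is stated as an expectation in [dJS, §1.2].
- **Inequalities.** Put $c_\tau=\inf_\Gamma\tau(\Gamma)/\ell(\Gamma)$. By (2), the best constant in $I(\operatorname{Jac}\Gamma)\le C\ell(\Gamma)$ is $C=1/8-c_\tau/2$. Baker and Rumely [BR] conjectured that $c_\tau>0$. Wang [W] proved this, with
$$0.002065\ldots\le c_\tau\le 59/7260=0.008126\ldots$$
His main tool is the inequality $I(\Lambda)\ge\frac1{2\pi\mathrm e}\sum|y_i|^{-2}$ for linearly independent vectors $y_i$ in the dual lattice $\Lambda^*$.

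### New results

For $\xi\in H_1(\Gamma,\mathbb R)$ and an oriented edge $e$, put

$$c_e(\xi)=\frac{\xi_e}{1-\exp(-\ell_e\xi_e)},\qquad \operatorname{sh}(a)=\frac{\sinh(a/2)}{a/2},$$

both extended by continuity. For a loopless model, let $L(\xi)$ be the matrix indexed by $V\setminus\{q\}$ with

$$L(\xi)_{vv}=\sum_{e^+=v}c_e(\xi),\qquad L(\xi)_{vu}=-\sum_{e:\,u\to v}c_e(\xi)\quad(u\ne v),$$

where both orientations of each edge are allowed.

**Theorem 1 (all moments of a Jacobian).** Let $\Lambda=H_1(\Gamma,\mathbb Z)$ and $\xi\in H_1(\Gamma,\mathbb R)$.

(a) We have
$$\mathbb E\exp[\xi,X]=\frac{\det L(\xi)}{\det L(0)}\prod_{e\in E}\operatorname{sh}(\ell_e\xi_e).$$

(b) All moments of $X$ of order at most $d$ can be computed in $|E|^{O(d)}$ arithmetic operations. The full covariance, whose trace is $I$, is
$$\mathbb E[\xi,X]^2=\frac1{12}\sum_{e\in E}\ell_e(\ell_e+2r_e)\xi_e^2+\frac12\sum_{e,f\in E}\xi_e\xi_f\big(J_{e^-f^-}J_{e^+f^+}-J_{e^-f^+}J_{e^+f^-}\big).$$

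(c) All zeros of $t\mapsto\mathbb E\exp(t[\xi,X])$ are purely imaginary. Consequently $\mathbb E|X|^{2k}\le(2k-1)!!\,I^k$ for all $k\geq1$.

A *zonotopal lattice* has Gram matrix $Q_\ell=\sum_{e\in E}\ell_ev_ev_e^T$. Here $\ell_e>0$, the vectors $v_e\in\mathbb Z^g$ span $\mathbb R^g$, and all their $g\times g$ minors lie in $\{0,\pm1\}$. Put

$$F_e=\ell_e\,v_e^TQ_\ell^{-1}v_e,\qquad \ell^S=\prod_{e\in S}\ell_e,\qquad w_i=\sum_{S\text{ spanning},\ |S|=g+i}\ell^S.$$

Jacobians are the case where $v_e$ is the functional $\xi\mapsto\xi_e$, and the two definitions of $F_e$ then agree.

**Theorem 2 (beyond Jacobians).**

(a) In every dimension $g$, the function $\det Q\cdot I(Q)$ is a homogeneous polynomial of degree $g+1$ on each cone of forms with a given Delaunay subdivision.

(b) For every zonotopal lattice,
$$I(Q_\ell)=\frac1{12}\sum_{e\in E}(2-F_e)\ell_e-\frac{w_1}{6w_0}.$$

For Jacobians, which correspond to cographic matroids, (b) is a form of the known two-forest formula. Here it is proved for all regular matroids. Efficient computability, however, does not extend unless $\mathrm{FP}=\#\mathrm P$.

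**Theorem 3 (hardness).** Under polynomial-time Turing reductions:

(a) Counting the connected spanning subgraphs with exactly one cycle in a simple graph is #P-complete.

(b) Computing $I(Q)$ is #P-hard, even when $Q$ is the reduced Laplacian of a connected simple graph.

Part (b) confirms the expectation in [dJS]. Part (a) answers a question from network reliability recorded by Myrvold [M].

**Theorem 4 (inequalities).**

(a) For every lattice $\Lambda$ and all linearly independent $y_1,\dots,y_k\in\Lambda^*$,
$$I(\Lambda)\ge\frac1{12}\sum_{i=1}^k\frac1{|y_i|^2}.$$
The constant is optimal, as $\mathbb Z^k$ shows.

(b) $\ \dfrac1{235}<c_\tau\le\dfrac1{198}$.

This reduces the ratio between the known bounds for $c_\tau$ from about $3.9$ to less than $1.19$. The exact value of $c_\tau$ is not determined here.

## 2. Proof of Theorem 1

Let $\pi$ be the orthogonal projection from $\mathbb R^E$ onto $H_1(\Gamma,\mathbb R)$. Its kernel consists of the gradients $(\nabla f)_e=(f(e^+)-f(e^-))/\ell_e$. For a spanning tree $T$, let $\vec T$ be $T$ oriented away from $q$, and put

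$$D_T=\{x\in[-\tfrac12,\tfrac12]^E: x_e=\tfrac12\text{ for all }e\in\vec T\}.$$

The following tiling is from [dJS, §7]; see also [ABKS]. We include a short proof.

**Lemma 5.** The parallelotopes $\pi(D_T)$ tile $\mathcal V$ up to null sets. Their volumes are proportional to $\prod_{e\notin T}\ell_e$.

*Proof.* If $x\in[-\frac12,\frac12]^E$ and $\lambda\in\Lambda$, then $[\pi x,\lambda]\le\frac12\sum\ell_e|\lambda_e|\le\frac12[\lambda,\lambda]$. So $\pi(D_T)\subset\mathcal V$.

Given $z\in\mathcal V$, assign to each oriented edge the cost $\ell_e(\frac12-z_e)$. A simple directed cycle $C$ costs $\frac12[C,C]-[z,C]\ge0$, and the walk $e\bar e$ costs $\ell_e$. So the least cost $f(v)$ of a walk from $q$ to $v$ exists, and is realized along a shortest-path tree $\vec T$. Then $x=z+\nabla f$ satisfies $x_e\le\frac12$ on all oriented edges, with equality on $\vec T$. Hence $z\in\pi(D_T)$.

Conversely, suppose $z+\nabla f\in D_T$ for some $f$. Each oriented edge then costs at least $f(e^+)-f(e^-)$, with equality on $\vec T$. So the paths of $\vec T$ are cheapest. For $z$ outside finitely many hyperplanes, distinct simple paths with the same ends have distinct costs, and $T$ is unique.

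Finally, use as coordinates the inner products with the fundamental cycles of $T$. In these coordinates $\pi(D_T)$ is a box with sides $\ell_e$, $e\notin T$. Fundamental cycles form a basis of $\Lambda$, so the coordinate systems of different trees differ by unimodular maps. ∎

**Part (a).** Put $a_e=\ell_e\xi_e$. Since $[\xi,\pi x]=\sum a_ex_e$, Lemma 5 shows that $\mathbb E\exp[\xi,X]$ is a constant multiple of

$$\sum_T\prod_{e\in\vec T}\exp(a_e/2)\prod_{e\notin T}\ell_e\operatorname{sh}(a_e)=\prod_{e\in E}\ell_e\operatorname{sh}(a_e)\cdot\sum_T\prod_{e\in\vec T}c_e(\xi).$$

By Tutte's directed matrix-tree theorem, the last sum is $\det L(\xi)$. Setting $\xi=0$ fixes the constant.

**Part (b).** Compute the determinant by Gaussian elimination over power series in $g$ variables, truncated above degree $d$. The pivots are invertible because $L(0)$ is positive definite. This gives the operation count.

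Let $\Delta(k_e)$ denote the reduced Laplacian with conductances $k_e$. We have $c_e(\xi)=\frac{\xi_e}2\coth\frac{a_e}2+\frac{\xi_e}2$. Also $\sum_{e^+=v}\xi_e=0$, because $\xi$ is a cycle. Therefore

$$L(t\xi)=t\,\Delta\Big(\frac{\xi_e}2\coth\frac{ta_e}2\Big)+t\,\Omega,\qquad \Omega=\frac12\sum_{e\in E}\xi_e\big(\delta_{e^-}\delta_{e^+}^T-\delta_{e^+}\delta_{e^-}^T\big). \tag{4}$$

Here $\delta_q=0$, and the conductance means $1/(t\ell_e)$ when $\xi_e=0$. The matrix $\Omega$ is real and skew-symmetric.

Thus $L(t\xi)=L(0)+t\Omega+t^2\Delta(\ell_e\xi_e^2/12)+O(t^4)$. Take logarithms in (a), use $\log\operatorname{sh}(a)=a^2/24+O(a^4)$, and compare coefficients of $t^2$:

$$\mathbb E[\xi,X]^2=\frac1{12}\sum_e\ell_e^2\xi_e^2+\frac16\sum_er_e\ell_e\xi_e^2-\operatorname{tr}(J\Omega J\Omega).$$

Expanding the trace gives the stated formula.

**Part (c).** Put $M(t)=\mathbb E\exp(t[\xi,X])$. By analytic continuation, (a) holds for $t\xi$ when $\operatorname{Re}t>0$. In that half-plane the factors $\operatorname{sh}(ta_e)$ are nonzero, and the conductances in (4) have positive real part. Hence $\operatorname{Re}(f^*L(t\xi)f/t)>0$ for every complex vector $f\ne0$, so $M(t)\ne0$. As $M$ is even, its zeros are imaginary.

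We finish with Newman's argument [N]. The function $M$ is even, entire and of exponential type. Hadamard's theorem gives $M(t)=\prod_j(1+\beta_jt^2)$, with $\beta_j>0$ and $2\sum\beta_j=\mathbb E[\xi,X]^2$. Comparing coefficients with those of $\exp(t^2\sum\beta_j)$ gives

$$\mathbb E[\xi,X]^{2k}\le(2k-1)!!\,\big(\mathbb E[\xi,X]^2\big)^k.$$

Write $|X|^2=\sum_i[\xi_i,X]^2$ in an orthonormal basis and apply Minkowski's inequality in $L^k$. ∎

## 3. Proof of Theorem 2

We use two classical facts.

- The positive definite forms with a given Delaunay subdivision form a *secondary cone*. The open secondary cones correspond to triangulations, and every secondary cone lies in the closure of an open one (Voronoi; see [S]).
- For a fixed system $(v_e)$, all $Q_\ell$ with $\ell>0$ have the same Delaunay subdivision. It is cut out by the hyperplanes $v_e\cdot z\in\mathbb Z$, $v_e\neq0$ [ER].

**Part (a).** By continuity it suffices to treat an open secondary cone. Put

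$$Z=Q\mathcal V=\{\zeta:\lambda\cdot\zeta\le\tfrac12\lambda^TQ\lambda\text{ for all }\lambda\in\mathbb Z^g\}.$$

On the cone, $Z$ has a fixed face lattice and fixed facet normals $\lambda$. Its vertices correspond to the Delaunay simplices at $0$ and are linear functions of $Q$. Triangulating, we see that the integral of a polynomial over $Z$, or over a facet $Z_\lambda$, is a polynomial in $Q$.

In particular, $M=\int_Z\zeta\zeta^Td\zeta$ has entries that are homogeneous polynomials of degree $g+2$. The substitution $\zeta=Qz$ gives

$$\det Q\cdot I(Q)=\operatorname{tr}(Q^{-1}M)=\frac{\operatorname{tr}(\operatorname{adj}(Q)M)}{\det Q}. \tag{5}$$

Opposite facets satisfy $Z_{-\lambda}=Z_\lambda-Q\lambda$. For $a,u\in\mathbb R^g$, apply the divergence theorem to the field $(u\cdot\zeta)^3a$:

$$3(a\cdot u)\,u^TMu=\sum_{\{\pm\lambda\}}\frac{a\cdot\lambda}{\sqrt{\lambda\cdot\lambda}}\int_{Z_\lambda}\Big((u\cdot\zeta)^3-(u\cdot\zeta-u^TQ\lambda)^3\Big)d\zeta.$$

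Each summand is $u^TQ\lambda$ times a polynomial in $(a,u,Q)$. This polynomial identity remains valid for complex $a,u$ and complex symmetric $Q$. Hence $Qu=0$ implies $u^TMu=0$.

If $Q$ is symmetric and singular, then $\operatorname{adj}Q$ is a multiple of $uu^T$ for some $u\in\ker Q$. So the numerator in (5) vanishes wherever $\det Q$ does. The determinant of the generic symmetric matrix is irreducible, so it divides the numerator. The quotient has degree $g+1$.

**Part (b).** By Cauchy–Binet, $\det Q_\ell=w_0$. Differentiating gives $w_0F_e=\sum_{B\ni e}\ell^B$, where $B$ runs over bases.

By (a), $P(\ell)=12w_0I(Q_\ell)$ is a homogeneous polynomial of degree $g+1$ for $\ell>0$. By continuity of (1), this equality persists for $\ell\ge0$. In particular, $P(\ell)=0$ whenever the support of $\ell$ does not span. So every monomial of $P$ has the form $\ell^B\ell_e$ with $B$ a basis.

Fix $B$, and choose integral coordinates in which $(v_b)_{b\in B}$ is the standard basis. If $\ell$ has support $B$, the Voronoi cell is the unit cube and $12I=\sum_{b\in B}\ell_b$. So $\ell^B\ell_b$ has coefficient $1$ for $b\in B$.

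Now let $e\notin B$, and let $C$ be the unique circuit in $B\cup\{e\}$. Then $v_e=\sum_{b\in C\setminus e}\pm v_b$. For $\ell$ supported on $B\cup\{e\}$,

$$w_0=\ell^B\Big(1+\ell_e\sum_{b\in C\setminus e}\ell_b^{-1}\Big),\qquad 12\,\frac{\partial I}{\partial\ell_e}\Big|_{\ell_e=0^+}=12\int_{[-\frac12,\frac12]^g}(v_e\cdot z)^2dz=|C|-1.$$

The derivative follows from (1) by dominated convergence. Indeed, at an interior point $z$ of the cube, the difference quotient lies in $[0,(v_e\cdot z)^2]$ and equals $(v_e\cdot z)^2$ for small $\ell_e$. Therefore

$$\frac{\partial P}{\partial\ell_e}\Big|_{\ell_e=0}=\ell^B\Big(|C|-1+\sum_{b\in B}\ell_b\sum_{b'\in C\setminus e}\ell_{b'}^{-1}\Big),$$

and $\ell^B\ell_e$ has coefficient $2(|C|-1)$.

Let $S$ run over the spanning sets of size $g+1$, and let $C_S$ be the circuit of $S$. We have shown that

$$P=w_0\sum_eF_e\ell_e+2\sum_S(|C_S|-1)\ell^S.$$

Each $S$ contains exactly $|C_S|$ bases, so $\sum_S|C_S|\ell^S=w_0\sum_e(1-F_e)\ell_e$. Thus $P=w_0\sum_e(2-F_e)\ell_e-2w_1$. ∎

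For example, the reduced Laplacian of $K_5$ has $w_0=125$ and $w_1=222$, so $I=389/375$. This agrees with the classical quantizer constant $I/(4w_0^{1/4})\approx0.07756$ of $A_4^*$.

## 4. Proof of Theorem 3

The reduced Laplacian of a connected graph is $\sum_ev_ev_e^T$, where the $v_e$ are the columns of the reduced incidence matrix. For this system, $w_1$ is the count in (a), while $w_0$ and $F_e$ are computable in polynomial time. So (b) follows from (a) and Theorem 2(b).

Problem (a) lies in #P. We reduce to it the counting of perfect matchings, which is #P-complete [V]. Assume an oracle for (a).

**Step 1: integer weights.** Give the complete graph on $N\ge3$ vertices edge weights $x_{uv}$, and let $L$ be its Laplacian. Let $L^{(Y)}$ be $L$ with the rows and columns in $Y$ deleted. By the matrix-tree theorem, $\det L^{(Y)}$ is the total weight of the spanning forests rooted at $Y$. So the total weight of the connected spanning unicyclic subgraphs is

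$$U(x)=\sum_Cx^C\det L^{(V(C))},$$

where $C$ runs over undirected cycles of length at least three.

Suppose the weights are positive integers with sum $m$. Form a simple graph by joining each pair $u,v$ by $x_{uv}$ paths of length two. A connected spanning subgraph contains either both edges of such a path or exactly one. If the subgraph is unicyclic, exactly $N$ paths are complete. The oracle therefore returns

$$2^{m-N}\Big(U(x)+\sum_{u<v}\binom{x_{uv}}2\det L^{(\{u,v\})}\Big).$$

This determines $U(x)$. Since $U(x+j\mathbf 1)$ is a polynomial in $j$ of degree at most $N$, interpolation gives $U(x)$ for all polynomially bounded integer weights, of either sign.

**Step 2: a derivative of the $\alpha$-permanent.** For a square matrix $A$, put

$$\operatorname{per}_\alpha A=\sum_\sigma\alpha^{\operatorname{cyc}(\sigma)}\prod_uA_{u\sigma(u)},\qquad \Phi(A)=\frac{d}{d\alpha}\operatorname{per}_\alpha A\Big|_{\alpha=-1},$$

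where $\operatorname{cyc}(\sigma)$ is the number of cycles of the permutation $\sigma$. Note that $\operatorname{per}_{-1}A=\det(-A)$.

Let $A$ be symmetric with zero row sums, so that $A=-L$ for the weights $x_{uv}=A_{uv}$. Differentiation marks one cycle of $\sigma$. Separating the lengths $1$, $2$ and at least $3$ gives

$$\Phi(A)=\sum_uA_{uu}\det L^{(\{u\})}+\sum_{u<v}A_{uv}^2\det L^{(\{u,v\})}+2U(x).$$

So we can compute $\Phi(A)$ for every such matrix with polynomially bounded integer entries.

**Step 3: matchings.** Let $H$ be a simple graph with $2p\geq2$ vertices. Add an isolated vertex $o$. Let $Y$ be the resulting vertex set and $L_H$ the Laplacian. Put $h_v=-1$ for $v\ne o$ and $h_o=2p$. For $k\ge1$, put $s=(k,-1,\dots,-1)^T\in\mathbb Z^k$. Define

$$K=-tL_H-\operatorname{diag}(h),\qquad A_k=\begin{pmatrix}K&hs^T\\ sh^T&0\end{pmatrix}.$$

Since $\sum h_v=0$ and $\sum s_j=1$, the symmetric matrix $A_k$ has zero row sums.

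A *$k$-cover* is a partition of $Y$ into $k$ nonempty directed paths and any number of directed cycles. One-vertex paths and cycles of length one or two are allowed. Its weight is the product of $K_{uv}$ for each arc $u\to v$, of $\alpha$ for each cycle, and of $h_uh_v$ for each path from $u$ to $v$. Let $R_k(\alpha,t)$ be the total weight of all $k$-covers.

In a nonzero term of $\operatorname{per}_\alpha A_k$, none of the $k$ new indices maps to a new index. Deleting them thus leaves a $k$-cover. To recover the permutation, one chooses a permutation of the $k$ paths, saying which follows which, and places the new indices in the $k$ gaps. As $\prod s_j^2=k^2$,

$$\operatorname{per}_\alpha A_k=k^2\,k!\;\alpha(\alpha+1)\cdots(\alpha+k-1)\,R_k(\alpha,t).$$

Hence $\Phi(A_k)=-k^2k!\,(k-2)!\,R_k(-1,t)$ for $k\ge2$. Also $R_1(-1,t)=-\det(-A_1)$ and $R_0(-1,t)=\det(-K)$. We can therefore evaluate

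$$R(t)=\sum_{k=0}^{2p+1}R_k(-1,t)$$

at $t=0,\dots,2p$. Its degree is at most $2p$, so we obtain all its coefficients.

Group the covers in $R(t)$ by their underlying partition of $Y$. Each block contributes a factor:

- The vertex $o$ must be a singleton, and contributes $h_o^2-K_{oo}=2p(2p+1)$.
- A singleton $v\ne o$ contributes $h_v^2-K_{vv}=t\deg v$.
- A two-element block contributes $2t-t^2$ if it is an edge of $H$, and $0$ otherwise.
- A block of size $j\ge3$ contributes a multiple of $t^{j-1}$.

So a block of $j$ vertices of $H$ has order at least $j/2$ in $t$, with equality only for an edge. The coefficient of $t^p$ in $R(t)$ is therefore $2p(2p+1)2^p$ times the number of perfect matchings of $H$. ∎

## 5. Proof of Theorem 4

### The lattice inequality

**Lemma 6.** If $y\in\Lambda^*$ is primitive, then for every vector $\xi$,
$$\mathbb E[\xi,X]^2\ge\frac{[\xi,y]^2}{12\,|y|^4}.$$

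*Proof.* The lattice $\Lambda_0=\Lambda\cap y^\perp$ has covolume $|y|\operatorname{vol}\mathcal V$. Let $P$ be the orthogonal projection of $\mathcal V$ to $y^\perp$. The inequalities $[x,\lambda]\le\frac12|\lambda|^2$, for $\lambda\in\Lambda_0$, are unchanged by this projection. So $P$ lies in the Voronoi cell of $\Lambda_0$, and $\operatorname{vol}P\le|y|\operatorname{vol}\mathcal V$.

Let $h(p)$ be the length of the chord of $\mathcal V$ above $p\in P$. Along this chord, $[\xi,x]$ is affine with slope $[\xi,y]/|y|$. So the integral of its square over the chord is at least $[\xi,y]^2h(p)^3/(12|y|^2)$. By Jensen's inequality,

$$\int_Ph^3\ge\frac{(\operatorname{vol}\mathcal V)^3}{(\operatorname{vol}P)^2}\ge\frac{\operatorname{vol}\mathcal V}{|y|^2}.$$

Integrate the chord bound over $P$ and divide by $\operatorname{vol}\mathcal V$. ∎

**Part (a).** Let $\Lambda'$ be the lattice dual to $\bigoplus\mathbb Zy_i$ in the span of the $y_i$. Orthogonal projection maps $\Lambda$ into $\Lambda'$ and does not increase distances. It also carries Haar measure to Haar measure on the quotient tori. So $I(\Lambda)\ge I(\Lambda')$.

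It therefore suffices to prove $I(N^{-1})\ge\frac1{12}\sum_iN_{ii}^{-1}$ for every positive definite $k\times k$ matrix $N$.

Fix the diagonal of $N$ and minimize $I(N^{-1})$ over the off-diagonal entries. The admissible set is bounded. As $\det N\to0$, the Euclidean volume of the Voronoi cell tends to infinity, and so does $I(N^{-1})$, by comparison with a ball. Hence a positive definite minimizer $N$ exists.

Put $Q=N^{-1}$ and $\Sigma=\mathbb E XX^T$, for the lattice $(\mathbb Z^k,Q)$. For every admissible $N'$, formula (1) with $D=\mathcal V$ gives

$$\operatorname{tr}(N'^{-1}\Sigma)\ge I(N'^{-1})\ge I(N^{-1})=\operatorname{tr}(N^{-1}\Sigma).$$

So $N$ also minimizes the smooth function $N'\mapsto\operatorname{tr}(N'^{-1}\Sigma)$. The off-diagonal derivatives of this function vanish at $N$, which says that $Q\Sigma Q$ is diagonal.

Let $b_i$ be the standard basis of $\mathbb Z^k$. The dual basis vectors are primitive and have squared norms $N_{ii}$. Lemma 6 gives $(Q\Sigma Q)_{ii}=\mathbb E[b_i,X]^2\ge1/(12N_{ii}^2)$. Hence

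$$I(Q)=\operatorname{tr}(N\,Q\Sigma Q)=\sum_iN_{ii}(Q\Sigma Q)_{ii}\ge\frac1{12}\sum_i\frac1{N_{ii}}.\qquad∎$$

### The lower bound for $c_\tau$

This deduction follows Wang [W], with part (a) in place of his lattice inequality. Let $y_e\in\Lambda^*$ represent the functional $\xi\mapsto\xi_e$. Then $|y_e|^2=F_e/\ell_e$.

Put $t=\tau/\ell(\Gamma)=\frac14-2I/\ell(\Gamma)$. Trees have $t=\frac14$, so assume $g\ge1$. Contracting a bridge preserves $I$ and lowers $t$. If $\{e,f\}$ is a two-edge cut in a bridgeless graph, then $\xi_e=\pm\xi_f$ on all cycles. Contracting $f$ and adding its length to $e$ then preserves $I$ and $\ell(\Gamma)$.

We may therefore assume that every cut has at least three edges. Loops may appear, and (3) remains valid for them with $F_e=1$.

Let $S\subset E$, and suppose $G\setminus S$ has $c$ components. The family $(y_e)_{e\in S}$ has rank $|S|-c+1$. This is at least $|S|/3$, because $3c\le2|S|$ when $c\ge2$.

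Edmonds' theorem [E] says that a family of vectors splits into three independent sets if every subfamily $S$ has rank at least $|S|/3$. Applying (a) to each of the three sets gives

$$\sum_e\frac{\ell_e}{F_e}\le36\,I=\frac92(1-4t)\,\ell(\Gamma).$$

By Hölder's inequality and (3),

$$\ell(\Gamma)^3\le\Big(\sum_e\ell_eF_e^2\Big)\Big(\sum_e\frac{\ell_e}{F_e}\Big)^2\le243\,t(1-4t)^2\,\ell(\Gamma)^3.$$

The function $243t(1-4t)^2$ increases on $[0,\frac1{12}]$. At $t=1/235$ it equals $12966723/12977875<1$. Hence $c_\tau>1/235$.

### The upper bound for $c_\tau$

Wang's examples replace each vertex of a hexagonal graph by a triangle. We iterate this replacement, at a rate that gives every scale the same share of the length.

Let $v$ be a trivalent vertex. Let $y_1,y_2,y_3$ represent the outflows along its three edges, so that $y_1+y_2+y_3=0$. Put $\gamma_i=|y_i|^2$ and $s(v)=\gamma_1+\gamma_2+\gamma_3$.

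For $x$ smaller than the three edge lengths, the *$x$-move* at $v$ removes the star of radius $x$ around $v$. It then joins the three endpoints $p_1,p_2,p_3$ by a triangle with sides of length $3x$.

**Lemma 7.** The $x$-move increases $\ell(\Gamma)$ by $6x$, and increases $12\tau$ by at most $4x^2s(v)$. The values of $s$ at the three new vertices sum to $\frac53s(v)+\frac2{3x}$. The values at the other trivalent vertices are unchanged.

*Proof.* Write $s=s(v)$. Transfer a cycle with outflows $\xi_i$ at $v$ to the new graph by sending $(\xi_j-\xi_i)/3$ from $p_i$ to $p_j$. This is an isometry onto the orthogonal complement of the triangle cycle, whose squared norm is $9x$. So $|y_e|^2$ is unchanged on the old edges. For $\{i,j,k\}=\{1,2,3\}$, its value on the side $p_ip_j$ is

$$\gamma_{ij}=\frac1{9x}+\frac{|y_i-y_j|^2}9=\frac1{9x}+\frac{2s-3\gamma_k}9.$$

The new values of $s$ sum to $s+2\sum_{i<j}\gamma_{ij}=\frac53s+\frac2{3x}$.

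Apply (3) to both graphs, with the $p_i$ as vertices and $q=p_1$. The move is the star–triangle transformation, so it preserves resistances between points outside the open star. Only the terms of the star and of the triangle change.

Put $m_i=(r(p_i,q)-r(v,q))/x$ in the old graph. The arm $vp_i$ has $F=x\gamma_i$, so

$$1-x\gamma_i=\frac{r(v,p_i)}x=m_i+2\,\frac{J_{vv}-J_{vp_i}}x.$$

Since $J$ inverts the reduced Laplacian, $\sum_i(J_{vv}-J_{vp_i})/x=1$. Summing over $i$ gives $\sum m_i=1-xs$.

The star contributes $x^3\sum\gamma_i^2+3x\sum m_i^2$ to $12\tau$. The triangle contributes

$$27x^3\sum_{i<j}\gamma_{ij}^2+x\sum_{i<j}(m_i-m_j)^2=x+2x^2s+3x^3\sum\gamma_i^2+3x\sum m_i^2-x(1-xs)^2.$$

The difference is

$$4x^2s-x^3\Big(s^2-2\sum\gamma_i^2\Big).$$

The bracket equals $4(|y_1|^2|y_2|^2-[y_1,y_2]^2)$, which is nonnegative. ∎

Let $\Gamma_0$ be $K_4$ with all edges of length $4$. Put $x_n=3^{-n}$, and obtain $\Gamma_{n+1}$ by applying the $x_n$-move at each of the $4\cdot3^n$ vertices of $\Gamma_n$ in turn.

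All these moves are possible. An original edge loses at most $2\sum_{n\geq0} x_n=3$ in total. An edge created with length $3x_n$ loses at most $2\sum_{j>n}x_j=x_n$.

Put $\sigma_n=x_n^2\sum_{v}s(v)$, summed over the vertices of $\Gamma_n$. Lemma 7 gives

$$\ell(\Gamma_{n+1})=\ell(\Gamma_n)+24,\qquad \tau(\Gamma_{n+1})\le\tau(\Gamma_n)+\frac{\sigma_n}3,\qquad \sigma_{n+1}=\frac{5\sigma_n+8}{27}.$$

Thus $\sigma_n\to4/11$, and

$$c_\tau\le\limsup_{n\to\infty}\frac{\tau(\Gamma_n)}{\ell(\Gamma_n)}\le\frac{4/33}{24}=\frac1{198}.\qquad∎$$

## References

[ABKS] Y. An, M. Baker, G. Kuperberg, F. Shokrieh, *Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem*, Forum Math. Sigma 2 (2014), e24.

[BR] M. Baker, R. Rumely, *Harmonic analysis on metrized graphs*, Canad. J. Math. 59 (2007), 225–275.

[BS] E. S. Barnes, N. J. A. Sloane, *The optimal lattice quantizer in three dimensions*, SIAM J. Algebraic Discrete Methods 4 (1983), 30–41.

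[dJS] R. de Jong, F. Shokrieh, *Tropical moments of tropical Jacobians*, arXiv:1810.02639. Section numbers refer to the 2018 version.

[DSV] M. Dutour Sikirić, A. Schürmann, F. Vallentin, *Complexity and algorithms for computing Voronoi cells of lattices*, Math. Comp. 78 (2009), 1713–1731.

[E] J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards 69B (1965), 67–72.

[ER] R. M. Erdahl, S. S. Ryshkov, *On lattice dicing*, European J. Combin. 15 (1994), 459–481.

[L] T. Liu, *Optimality of the $D_4$ lattice quantizer*, arXiv:2611.00100.

[M] W. Myrvold, research page on network reliability, webhome.cs.uvic.ca/~wendym/rel.html.

[N] C. M. Newman, *Inequalities for Ising models and field theories which obey the Lee–Yang theorem*, Comm. Math. Phys. 41 (1975), 1–9.

[RSW] H. Richman, F. Shokrieh, C. Wu, *Counting two-forests and random cut size via potential theory*, arXiv:2308.03859.

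[S] A. Schürmann, *Computational Geometry of Positive Definite Quadratic Forms*, University Lecture Series 48, AMS, 2009.

[V] L. G. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979), 189–201.

[W] R. Wang, *Uniform positivity of the tau invariant*, arXiv:2610.04994.

[Z] D. Zakharov, *The trigonal construction and the second moment of the tropical Prym variety*, arXiv:2507.06401.
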